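\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{teo}{Theorem}[section]
\newtheorem{cor}[teo]{Corollary}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{prop}[teo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teo]{Definition}
\newtheorem{ex}[teo]{Example}
\newtheorem{rem}[teo]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\TT}{\mathbb T}
\newcommand{\FF}{\mathbb F}
\newcommand{\XX}{\mathbb X}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fl}{\mathfrak l}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
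\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cone}{cone}

\title[Horospherical varieties up to isomorphism]{Horospherical varieties up to isomorphism, and the smooth ones of Picard group $\Z^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify complex horospherical varieties up to isomorphism of varieties, with no assumption on the Picard number, the singularities or completeness. They correspond bijectively to reduced colored fans, and three explicit moves bring any colored fan to its reduced form. We deduce the list of all smooth complete horospherical varieties of Picard group $\Z^3$. This extends Pasquier's classifications for Picard groups $\Z$ and $\Z^2$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over $\C$. A normal variety is \emph{horospherical} if some connected reductive group acts on it with an open orbit whose stabilizers contain maximal unipotent subgroups. The group is not part of the structure, and isomorphisms are not required to be equivariant.

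\subsection{About the classification of horospherical varieties}

Once the group and the open orbit are fixed, horospherical varieties are classified by colored fans \cite{Knop}. But one variety can be horospherical under several groups, with fans of different dimensions. So this theory does not tell when two horospherical varieties are isomorphic. The closest earlier results are the following.

\begin{itemize}[label=$\ast$]
\item Two toric varieties are isomorphic if and only if their fans are isomorphic (Berchtold \cite{Ber}). The isomorphisms between flag varieties are known from their automorphism groups (Onishchik, Demazure \cite{Dem}).
\item Smooth complete toric varieties are classified in Picard number two by Kleinschmidt \cite{Kl}, three by Batyrev \cite{Bat}, and four by Choi, Jang and Vall\'ee \cite{CJV}.
\item Pasquier classified up to isomorphism the smooth projective horospherical varieties of Picard group $\Z$ \cite{Pas09} and of Picard group $\Z^2$ \cite[Theorems~1.1 and~1.3]{Pas20}. In the second case he tells the varieties apart by running the Log MMP from each of them.
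\item Automorphisms of horospherical varieties are studied in \cite{AZ} and, in the smooth complete toroidal case, in \cite{Pez,BHK}.
\end{itemize}

\subsection{Results of the paper}

We extend the classification of \cite{Pas20} to all horospherical varieties.

A \emph{marked diagram} $(\Gamma,\cR)$ is a Dynkin diagram $\Gamma$, possibly empty, with a set $\cR$ of vertices that meets every connected component. We use Bourbaki's numbering and name connected marked diagrams up to isomorphism. For instance $(A_m;\alpha_m)=(A_m;\alpha_1)$ and $(B_2;\alpha_2)=(C_2;\alpha_1)$.

A \emph{datum} $\cD=(\Gamma,\cR,N,\sigma,\FF)$ consists of a marked diagram, a lattice $N$, a map $\sigma\colon\cR\to N$ and a colored fan $\FF$ in $N_\Q$. An isomorphism of data is an isomorphism of marked diagrams together with an isomorphism of lattices, compatible with $\sigma$ and $\FF$. A datum defines a horospherical variety $X(\cD)$, and every horospherical variety is of this form (see Section~\ref{sec:known}).

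Let $\cE$ be the set of edges of $\FF$ without color, and let $I=\cR\sqcup\cE$. This set indexes the prime divisors $D_i$ of $X(\cD)$ that are stable under a Borel subgroup. A \emph{primitive collection} is a minimal subset $J\subset I$ such that $\bigcap_{j\in J}D_j$ contains no orbit. Two marked vertices $\alpha,\beta$ are \emph{twins} if $D_\alpha$ and $D_\beta$ are linearly equivalent and every primitive collection contains both or neither of $\alpha,\beta$. Both notions can be read on the datum.

The left column of the following table defines three types of connected marked diagrams. The right column will be used to define the moves.
\[
\renewcommand{\arraystretch}{1.15}
\begin{array}{|c|l|l|}
\hline
\text{Type}&\text{Component}&\text{Replaced by}\\ \hline
\text{(I)}&(A_m;\alpha_1),\ m\ge1& m+1\text{ edges without color}\\
&(C_m;\alpha_1),\ m\ge2& 2m\text{ edges without color}\\ \hline
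\text{(II)}&(B_m;\alpha_m),\ m\ge3&(D_{m+1};\alpha_{m+1})\\
&(G_2;\alpha_1)&(B_3;\alpha_1)\\ \hline
\text{(III)}&(A_m;\alpha_1,\alpha_m),\ m\ge3&(D_{m+1};\alpha_1)\\
&(A_m;\alpha_i,\alpha_{i+1}),\ 1\le i<m&(A_{m+1};\alpha_{i+1})\\
&(D_m;\alpha_{m-1},\alpha_m),\ m\ge4&(D_{m+1};\alpha_{m+1})\\ \hline
\end{array}
\]

\begin{defi}\label{def:reduced}
A datum is \emph{reduced} if its marked diagram has no component of type (I) or (II), and no component of type (III) whose two marked vertices are twins.
\end{defi}

\begin{teo}\label{th:main}
The map $\cD\mapsto X(\cD)$ is a bijection from the isomorphism classes of reduced data to the isomorphism classes of horospherical varieties.

For an arbitrary datum $\cD$, the reduced datum of $X(\cD)$ is obtained from $\cD$ by the moves of Proposition~\ref{prop:moves}, with at most one move for each component of $\Gamma$.
\end{teo}

\begin{cor}\label{cor:cancel}
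The isomorphism classes of horospherical varieties form a free commutative monoid under the product. In particular, if $X$, $X'$, $W$ are horospherical and $X\times W\simeq X'\times W$, then $X\simeq X'$.
\end{cor}

In every Picard number, Theorem~\ref{th:main} classifies the smooth projective horospherical varieties, without repetition, in terms of smooth projective fans (Corollary~\ref{cor:smooth}). These fans cannot be avoided, since toric varieties are horospherical. In Picard number three we obtain an explicit list, which we now describe.

For $\alpha\in\cR$, let $\Gamma_\alpha$ be the component of $\alpha$ in the diagram obtained from $\Gamma$ by deleting the other marked vertices. We call $\alpha$ \emph{linear} if $(\Gamma_\alpha;\alpha)$ is of type (I). Two distinct marked vertices are \emph{linked} if they are joined by a path in $\Gamma$ containing no other marked vertex. A \emph{chain} is a connected marked diagram with $p\ge2$ marked vertices, all linear, that can be numbered $\gamma_1,\dots,\gamma_p$ so that the linked pairs are exactly the $\{\gamma_k,\gamma_{k+1}\}$. The chains are listed in the appendix.

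Let $G_\Gamma$ be the simply connected semisimple group with diagram $\Gamma$, and let $I$ be a finite set containing $\cR$. For $\alpha\in\cR$, let $\varpi_\alpha$ be the fundamental weight, and put $\varpi_i=0$ for $i\notin\cR$. Let $V_i$ be the simple $G_\Gamma$-module of highest weight $\varpi_i$, with highest weight vector $v_i$. We set
\begin{equation}\label{eq:Y}
V=\bigoplus_{i\in I}V_i,\qquad Y=G_\Gamma\cdot\Big(\bigoplus_{i\in I}\C v_i\Big)\subset V.
\end{equation}
Given a matrix $\cA$ with columns $w_i\in\Z^\rho$, $i\in I$, let $(\C^*)^\rho$ act on $V_i$ with weight $w_i$. We denote by $\XX(\Gamma,\cR,\cA)$ the GIT quotient of $Y$ for the character $\one=(1,\dots,1)$. It is the quotient of the set of $y\in Y$ such that $\one\in\cone(w_i\mid y_i\ne0)$.

\begin{teo}\label{th:three}
The smooth complete horospherical varieties of Picard group $\Z^3$ are projective. They are exactly the varieties $\XX(\Gamma,\cR,\cA)$ of the two following cases, in which the parts $I_k$ are non-empty and $a_i,b_i,c_i$ are non-negative integers.
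\begin{enumerate}[label=\textup{Case (\arabic*):},leftmargin=*]
\item $I=I_1\sqcup I_2\sqcup I_3$, and for $i$ in $I_1$, $I_2$, $I_3$ the column $w_i$ is respectively
\[
\begin{pmatrix}1\\0\\0\end{pmatrix},\ \begin{pmatrix}-a_i\\1\\0\end{pmatrix},\ \begin{pmatrix}-b_i\\-c_i\\1\end{pmatrix},\qquad\text{with }\min a_i=\min b_i=\min c_i=0.
\]
Moreover the following conditions hold.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Every part with one element is contained in $\cR$. Let $\Gamma^\circ$ be obtained from $\Gamma$ by deleting these vertices.
\item Every component of $\Gamma^\circ$ has no marked vertex, or is of type \textup{(I)}, or is a chain with two marked vertices that form one of the parts.
\item No component of $\Gamma$ is of type \textup{(I)} or \textup{(II)}, and no part is the set of marked vertices of a component of $\Gamma$ of type \textup{(III)}.
\end{enumerate}
\item $I=\bigsqcup_{k\in\Z/5\Z}I_k$, and for $i$ in $I_0,\dots,I_4$ the column $w_i$ is respectively
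\[
\begin{pmatrix}1\\0\\0\end{pmatrix},\ \begin{pmatrix}1\\1\\-1\end{pmatrix},\ \begin{pmatrix}-c_i\\1\\0\end{pmatrix},\ \begin{pmatrix}-1-b_i\\0\\1\end{pmatrix},\ \begin{pmatrix}0\\-1\\1\end{pmatrix},\qquad\text{with }\min c_i=0.
\]
Moreover every component of $\Gamma$ is a chain, and its marked vertices, in the order of the chain, satisfy $I_{k+1}=\{\gamma_1\},\dots,I_{k+p}=\{\gamma_p\}$ for some $k$.
\end{enumerate}
Two varieties $\XX(\Gamma,\cR,\cA)$ and $\XX(\Gamma',\cR',\cA')$ of this list are isomorphic if and only if there is a bijection $I\to I'$ that agrees on $\cR$ with an isomorphism of marked diagrams and that turns $\cA$ into $\cA'$ up to the order of the rows.
\end{teo}

\begin{rem}
The same proof treats Picard numbers one and two, where only the analogue of Case (1) occurs. This recovers the classifications of \cite{Pas09,Pas20} in another normalization: Pasquier gathers coordinates into standard $\SL_d$-modules, whereas we split these modules into coordinates.
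\end{rem}

The coincidences in the table are those used in \cite[Lemma~4.9 and Section~4.2]{Pas20}. The main point of Theorem~\ref{th:main} is that they account for all coincidences between horospherical varieties. To prove it, we lift an isomorphism to the Cox rings, an idea used by Berchtold for toric varieties. We then replace the lift by its differential at a well-chosen point. This leaves a question about a linear algebraic group, even when the automorphism group of the variety is infinite-dimensional.

Section~\ref{sec:known} gathers the results that we use. Section~\ref{sec:moves} constructs the moves, and Section~\ref{sec:unique} proves that the reduced datum is an invariant of the variety. Section~\ref{sec:smooth} deals with smooth varieties and proves Theorem~\ref{th:three}.

\section{Some known results on horospherical varieties}\label{sec:known}

\subsection{Colored fans, divisors and smoothness}

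Let $(\Gamma,\cR)$ be a marked diagram. Fix a Borel subgroup $B$ of $G_\Gamma$ and a maximal torus of $B$. Let $P\supset B$ be the common stabilizer of the lines $\C v_\alpha$, $\alpha\in\cR$. Let $N$ be a lattice with dual $M$, let $T_N=\Hom(M,\C^*)$, and let $\sigma\colon\cR\to N$ be a map.

A \emph{colored cone} is a pair $c=(\cC,\cF)$, where $\cC\subset N_\Q$ is a strictly convex polyhedral cone and $\cF\subset\cR$ satisfies $\sigma(\cF)\subset\cC\setminus\{0\}$. Its \emph{colored faces} are the pairs $(\cC',\cF\cap\sigma^{-1}(\cC'))$ with $\cC'$ a face of $\cC$. A \emph{colored fan} $\FF$ is a non-empty finite set of colored cones, closed under taking colored faces, whose relative interiors are pairwise disjoint.

The map $m\mapsto\sum_\alpha\langle m,\sigma(\alpha)\rangle\varpi_\alpha$ defines a morphism $P\to T_N$. The space $G_\Gamma\times^PT_N$ is homogeneous and horospherical under $G_\Gamma\times T_N$, and $X=X(\cD)$ is its embedding with colored fan $\FF$. Every horospherical variety arises in this way, by \cite[Lemma~3.5]{Pas20} and because the simple factors with no marked vertex act trivially.

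Put $x_\alpha=\sigma(\alpha)$ for $\alpha\in\cR$, and let $x_e$ be the primitive generator of the edge $e\in\cE$. For $c=(\cC,\cF)\in\FF$ put
\[
I(c)=\cF\cup\{e\in\cE\mid x_e\in\cC\}.
\]
The cone $\cC$ is generated by the $x_i$ with $i\in I(c)$. We use the following standard facts \cite{Knop,Bri89}.
\begin{itemize}[label=$\ast$]
\item The $(B\times T_N)$-eigenfunctions in $\C(X)$ are indexed, up to scalars, by $m\in M$. Their divisors are $\sum_i\langle m,x_i\rangle D_i$, and the sequence $M\to\Z^I\to\Cl(X)\to0$ is exact.
\item The orbits correspond to the $c\in\FF$, and $D_i$ contains the orbit of $c$ if and only if $i\in I(c)$.
\item The open sets $X_c=X\setminus\bigcup_{i\notin I(c)}D_i$ are affine, and their translates cover $X$.
\end{itemize}

Let $\Delta$ be the set of all subsets of the sets $I(c)$. The primitive collections are the minimal subsets of $I$ that are not in $\Delta$. If $I(c)\subset I(c')$, then $c$ is a colored face of $c'$. Hence the $x_i$ and the primitive collections determine $\FF$.

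\begin{teo}[\cite{Pas08}; see {\cite[Corollary~2.7 and Theorem~2.9]{Pas20}}]\label{th:smooth}
The variety $X(\cD)$ is smooth if and only if
\begin{enumerate}[label=\textup{(\roman*)}]
\item for every $J\in\Delta$, the family $(x_j)_{j\in J}$ is part of a basis of $N$;
\item every $\alpha\in\cR$ with $\{\alpha\}\in\Delta$ is linear;
\item no pair of linked vertices belongs to $\Delta$.
\end{enumerate}
\end{teo}

In the references, (ii) and (iii) take the following equivalent form: for each $(\cC,\cF)\in\FF$, every component of the diagram $\Gamma\setminus(\cR\setminus\cF)$ has no marked vertex or is of type (I).

We also need three facts about flag varieties and marked diagrams.

\begin{teo}\label{th:flags}
\leavevmode
\begin{enumerate}
\item \textup{\cite[Lemme~2.13]{Pas08}} If $\Gamma$ is connected and $G_\Gamma\cdot\C v_\alpha=V_\alpha$, then $(\Gamma;\alpha)$ is of type \textup{(I)}.
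\item \textup{\cite{Dem}} If no component of $(\Gamma,\cR)$ is $(C_m;\alpha_1)$ or of type \textup{(II)}, then $G_\Gamma\to\Aut^0(G_\Gamma/P)$ is surjective.
\item \textup{\cite[Theorem~1.7]{Pas09}} The chains with two marked vertices are the diagrams of type \textup{(III)} and
\[
(B_m;\alpha_{m-1},\alpha_m),\quad(B_3;\alpha_1,\alpha_3),\quad(C_m;\alpha_{i+1},\alpha_i),\quad(F_4;\alpha_2,\alpha_3),\quad(G_2;\alpha_2,\alpha_1).
\]
\end{enumerate}
\end{teo}

\subsection{Torus factors}\label{sec:torus}

We call $\cD$ \emph{spanning} if the $x_i$ span $N_\Q$. In general, write $N=N_0\oplus N_1$, where $N_0$ is the intersection of $N$ with the span of the $x_i$. Replacing $N$ by $N_0$ gives a spanning datum $\cD_0$, and $X(\cD)=X(\cD_0)\times T_{N_1}$.

Invertible regular functions are eigenvectors of any connected linear algebraic group acting on the variety. So $\mathcal O(X)^*/\C^*=N_0^\perp$, and the projection $X\to T_{N_1}$ is given by a basis of $\mathcal O(X)^*/\C^*$. Thus $X$ determines the rank of $N_1$ and the fiber $X(\cD_0)$. Moreover $\cD$ is determined by $\cD_0$ and this rank, and $\cD$ is reduced if and only if $\cD_0$ is. \emph{It is therefore enough to prove Theorem~\ref{th:main} for spanning data.}

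\subsection{The quotient presentation}

Let $\cD$ be spanning, so that $M\subset\Z^I$. Let $\TT=(\C^*)^I$, and let $K\subset\TT$ be the common kernel of the characters in $M$. The character group of $K$ is $\Cl(X)$.

Let $V$ and $Y$ be as in \eqref{eq:Y}. The group $G=G_\Gamma\times\TT$ acts on them, the $i$-th factor of $\TT$ acting by scalars on $V_i$. The set $Y$ is a closed irreducible cone that spans $V$. It is the product of $\C^\cE$ and of one cone for each component of $\Gamma$. For $J\subset I$ put
\[
Z_J=\{y\in Y\mid y_j=0\text{ for all }j\in J\}=G_\Gamma\cdot\Big(\bigoplus_{i\notin J}\C v_i\Big).
\]
This is an irreducible cone that spans $\bigoplus_{i\notin J}V_i$. For $J\neq\emptyset$ it has codimension at least two in $Y$, unless $J=\{e\}$ with $e\in\cE$. Let $Z$ be the union of the $Z_J$ over all primitive collections $J$; these $Z_J$ are its irreducible components.

Note that \emph{$\cD$ is determined up to isomorphism by $(\Gamma,\cR,\cE,K,Z)$}. Indeed $K$ gives $M\subset\Z^I$, the $x_i$ are the coordinate functions on $M$, and $Z$ gives the primitive collections.

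Recall that the \emph{characteristic space} $q\colon\widehat X\to X$ is the relative spectrum of the Cox sheaf. It is a good quotient by the group $\Hom(\Cl(X),\C^*)$, and a torsor over the smooth locus. Together with this action, it depends only on the variety $X$, up to isomorphism \cite[Sections~1.4.2 and~1.6.1]{ADHL}. The next result is known (see \cite{Bri07,Gag,Mon}). We recall a proof because we reuse its last step.

\begin{prop}\label{prop:cox}
The variety $Y$ is factorial and is the spectrum of the Cox ring of $X$. The characteristic space of $X$ is $Y\setminus Z$, with its action of $K$.
\end{prop}

\begin{proof}
Factoriality is proved in \cite{VP}. Let $Y^\circ\subset Y$ be the open set where no $y_\alpha$ with $\alpha\in\cR$ vanishes and at most one $y_e$ with $e\in\cE$ vanishes. Its complement has codimension at least two, and $Y^\circ=G_\Gamma\times^PW$ with $W$ open in $\C^I$. Since the $x_e$ are primitive and distinct, $K$ acts freely on $W$, and the quotient is the $T_N$-toric variety whose fan consists of $0$ and the edges in $\cE$. So $Y^\circ$ is a $K$-torsor over the union $X^\circ$ of the orbits of codimension at most one. As $Y$ is factorial with only constant units, this torsor is the characteristic space of $X^\circ$ \cite[Theorem~1.6.4.3]{ADHL}. Hence the Cox ring of $X$ is $\mathcal O(Y)$, and $\widehat X$ is an open subset of $Y$ containing $Y^\circ$ \cite[Construction~1.6.3.1]{ADHL}.

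Let $s_i\in V_i^*$ be a $B$-eigenvector. It is an equation of the pull-back of $D_i$. For $c\in\FF$ put $s_c=\prod_{i\notin I(c)}s_i$. For $g\in G$, the affine open subsets $q^{-1}(gX_c)$ and $\{gs_c\ne0\}$ of $Y$ agree outside codimension two. Their complements have pure codimension one, so they are equal. Thus $\widehat X$ is the union of the sets $\{gs_c\neq0\}$. Since $G$ is irreducible and the translates of $s_i$ span $V_i^*$, this union is the set of $y$ such that $\{i\mid y_i=0\}\in\Delta$. This is $Y\setminus Z$.
\end{proof}

\section{Reduction to the data of Theorem~\ref{th:main}}\label{sec:moves}

In this section $\cD$ is spanning and $X=X(\cD)$. We change the acting group by looking at the same cone $Y$ in another way.

\begin{lem}\label{lem:change}
Let $(\Gamma',\cR')$ be a marked diagram and $\cE'$ a finite set. Define $V'$, $Y'$, $\TT'$, $G'$ from $I'=\cR'\sqcup\cE'$ as above. Suppose that a linear isomorphism identifies $V$ with $V'$ in such a way that $Y=Y'$, $K\subset\TT'$, and $Z$ is $G'$-stable. Then $X\simeq X(\cD')$ for a spanning datum $\cD'$ corresponding to $(\Gamma',\cR',\cE',K,Z)$.
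\end{lem}

\begin{proof}
The group $G'$ acts on $Y\setminus Z$ and commutes with $K$, so it acts on the good quotient $X$. The preimage $U$ of the smooth locus of $X$ is $G'$-stable, and its complement in $Y$ has codimension at least two. It contains the open orbit $G_{\Gamma'}\times^{P'}\TT'$ of $Y$. As $q$ is a $K$-torsor on $U$, the variety $X$ has the open orbit $G_{\Gamma'}\times^{P'}(\TT'/K)$. So $X=X(\cD')$ for a datum with marked diagram $(\Gamma',\cR')$, where $M'\subset\Z^{I'}$ is the character group of $\TT'/K$.

The prime divisors of $Y$ that are stable under $B'\times\TT'$ are the divisors of the $s'_i$, $i\in I'$. This group is connected and contains $K$, so on $U$ these divisors are exactly the pull-backs of the stable prime divisors of $X$. For $m\in M'$, the eigenfunction $\prod_i(s'_i)^{m_i}$ has order $m_i$ along the $i$-th of them. Hence the index set of $\cD'$ is $I'$, and the map $M'\to\Z^{I'}$ is the inclusion. So $\cD'$ is spanning and $K'=K$. Finally, the last paragraph of the proof of Proposition~\ref{prop:cox}, applied to $q$, $G'$ and $\cD'$, gives $Y\setminus Z=Y\setminus Z'$.
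\end{proof}

\begin{prop}[The moves]\label{prop:moves}
Consider a component of $(\Gamma,\cR)$ that is excluded by Definition~\ref{def:reduced}, and let $S$ be its set of marked vertices. Replace this component as indicated in the table. Let $S'$ be the set of new indices: the new edges in type \textup{(I)}, and the new marked vertex in types \textup{(II)} and \textup{(III)}. Put $I'=(I\setminus S)\sqcup S'$. Then $X\simeq X(\cD')$, where $\cD'$ is the spanning datum with this new marked diagram and index set such that:
\begin{itemize}[label=$\ast$]
\item $M'$ is the kernel of the map $\Z^{I'}\to\Cl(X)$ that sends $i\in I\setminus S$ to $[D_i]$ and every element of $S'$ to the common class of the $D_\alpha$, $\alpha\in S$;
\item the primitive collections of $\cD'$ are those of $\cD$, with $S$ replaced by $S'$ in those that contain $S$.
\end{itemize}
\end{prop}

\begin{proof}
There is a linear isomorphism $\bigoplus_{i\in S}V_i\simeq\bigoplus_{i\in S'}V'_i$ that identifies the corresponding factors of $Y$ and $Y'$. In type (I), the factor of $Y$ is the whole space $V_\alpha$, and we choose a basis. In type (II), both factors are the cone over the same spinor variety, or over the five-dimensional quadric. In type (III), the factor $G_\Gamma\cdot(\C v_\alpha\oplus\C v_\beta)$ is the cone over a quadric of dimension $2m$, the Grassmannian $\operatorname{Gr}(i+1,m+2)$ or the spinor variety of $D_{m+1}$ respectively, in its minimal embedding \cite[Propositions~1.8--1.10]{Pas09}.

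The group $K$ acts on $\bigoplus_{i\in S}V_i$ by a single character, and each primitive collection contains $S$ or is disjoint from $S$. This is clear if $|S|=1$, and it is the definition of twins if $|S|=2$. Hence $K\subset\TT'$, and each component $Z_J$ of $Z$ is the $G'$-stable set $Z'_{J'}$, with $J'$ as in the statement. We conclude by Lemma~\ref{lem:change}.
\end{proof}

No diagram of the right column of the table occurs in the left column. So after at most one move for each component we reach a reduced datum. This proves all of Theorem~\ref{th:main} except injectivity.

\begin{ex}
Take $(A_2;\alpha_1,\alpha_2)$, with $(x_{\alpha_1},x_{\alpha_2})$ a basis of $N$ and $\cE=\emptyset$. Then $\Cl(X)=0$ and $Y$ is a quadric cone in $\C^6$. If $\FF$ consists of $0$ and the two colored edges, then $X=Y\setminus\{0\}$. The two vertices are twins, and the reduced datum has diagram $(A_3;\alpha_2)$. If $\FF$ consists of $0$ only, then $X$ is the quotient of $\SL_3$ by a maximal unipotent subgroup. The primitive collections are $\{\alpha_1\}$ and $\{\alpha_2\}$, and the datum is already reduced.
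\end{ex}

\section{The reduced datum is an invariant of the variety}\label{sec:unique}

In Sections~\ref{sec:lin} to~\ref{sec:end}, $\cD$ and $\cD'$ are reduced spanning data. Objects attached to $\cD'$ carry a prime.

\subsection{Reduction to linear isomorphisms}\label{sec:lin}

\begin{lem}\label{lem:tangent}
The Zariski tangent space $T_yY$ equals $V$ if and only if $y\in\C^\cE$.
\end{lem}

\begin{proof}
Since $Y$ is a cone spanning $V$, we have $T_0Y=V$. The same holds on $\C^\cE$, because $Y$ is stable under translation by $\C^\cE$.

Suppose that $y_\alpha\ne0$ for some $\alpha\in\cR$. The projection of $Y$ to $V_\alpha$ is the cone $G_\Gamma\cdot\C v_\alpha$, which is smooth at $y_\alpha$. If this cone is not $V_\alpha$, then $T_yY\ne V$. If it is $V_\alpha$, then the component of $\alpha$ contains another marked vertex $\beta$, by Theorem~\ref{th:flags}(1) and because no component is of type (I). A tensor product of two non-trivial simple modules of a simple group is never simple. So the projection $b$ of $V_\alpha\otimes V_\beta$ onto the complement of its Cartan component is non-zero, and $b(z_\alpha\otimes z_\beta)=0$ for all $z\in Y$. The set of $u\in V_\alpha$ with $b(u\otimes V_\beta)=0$ is a proper submodule, hence zero. Thus $b(y_\alpha\otimes V_\beta)\neq0$, and $T_yY$ does not contain $V_\beta$.
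\end{proof}

\begin{prop}\label{prop:linear}
If $X(\cD)\simeq X(\cD')$, there is a linear isomorphism $\psi\colon V\to V'$ such that
\begin{equation}\label{eq:psi}
\psi(Y)=Y',\qquad\psi(Z)=Z',\qquad\psi K\psi^{-1}=K'.
\end{equation}
\end{prop}

\begin{proof}
By Proposition~\ref{prop:cox}, there is an isomorphism $\varphi\colon Y\to Y'$ with $\varphi(Z)=Z'$ that is equivariant with respect to an isomorphism $K\to K'$. Let $p=\varphi(0)$.

The tangent space of $Y$ has maximal dimension at $0$, so $p\in\C^{\cE'}$ by Lemma~\ref{lem:tangent}. Hence translation by $-p$ preserves $Y'$. The point $0$ lies on every component of $Z$, so $p$ lies on every component $Z'_J$ of $Z'$. This means that $p_j=0$ for $j\in J$, so the translation preserves $Z'$. Finally $p$ is fixed by $K'$, so the translation commutes with $K'$.

We may therefore assume that $\varphi(0)=0$. Let $\psi\colon V\to V'$ be the differential of $\varphi$ at $0$. It is equivariant, and it maps the tangent cones of $Y$ and $Z$ at $0$ onto those of $Y'$ and $Z'$. These four sets are cones, so they equal their tangent cones.
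\end{proof}

\subsection{Linear automorphisms of the cone}

Let $\fa\subset\operatorname{End}(V)$ be the Lie algebra of the stabilizer of $Y$ in $\GL(V)$. For $i\ne j$ in $I$, put $\fa_{ji}=\fa\cap\Hom(V_i,V_j)$. This is a $G_\Gamma$-module. For $\beta\in\cR$, let $\theta_\beta$ be the highest root of $\Gamma_\beta$. Its support is all of $\Gamma_\beta$. So for $\gamma\in\cR\setminus\{\beta\}$ we have $\langle\theta_\beta,\gamma^\vee\rangle\le0$, with strict inequality if and only if $\gamma$ is linked to $\beta$.

The last step of the next proof is a Borel--Weil argument, similar to the one applied to normal bundles in \cite[Section~1.4]{Pas09}.

\begin{lem}\label{lem:key}
Let $\beta\in\cR$ and $i\in I\setminus\{\beta\}$, and suppose that $\fa_{\beta i}\ne0$. Then $\beta$ is linear, $i$ belongs to $\cR$ and is the only vertex linked to $\beta$, and $\langle\theta_\beta,i^\vee\rangle=-1$.
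\end{lem}

\begin{proof}
Let $Q\supset P$ be the common stabilizer in $G_\Gamma$ of the lines $\C v_j$, $j\neq\beta$. By the definition of $Y$,
\[
E:=\Big\{u\in V_\beta\ \Big|\ u+\sum_{j\ne\beta}v_j\in Y\Big\}=Q\cdot\C v_\beta .
\]
This is the cone over $Q/P$. It is closed, irreducible, and smooth outside $0$.

Any $f\in\fa_{\beta i}$ has square zero in $\operatorname{End}(V)$, so $\exp f=1+f$ preserves $Y$. Hence $E+f(v_i)\subset E$, and equality holds for dimension reasons. In particular $f(v_i)\in E$. Since $\fa_{\beta i}$ is a non-zero $G_\Gamma$-module and $G_\Gamma\cdot v_i$ spans $V_i$, we have $f(v_i)\ne0$ for some $f$. Translation by this vector is an automorphism of $E$ that sends $0$ to a smooth point. So the cone $E$ is smooth at its vertex, that is, $E$ is a linear subspace.

Now $Q$ is transitive on $\PP(E)$. So $E$ is a simple $Q$-module, of highest weight $\varpi_\beta$, and the simple factor with diagram $\Gamma_\beta$ of the Levi subgroup of $Q$ is transitive on $\PP(E)$. By Theorem~\ref{th:flags}(1), $\beta$ is linear. Thus $E$ is the standard module of a special linear or symplectic group, and its lowest weight is $\varpi_\beta-\theta_\beta$.

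The evaluation map $\fa_{\beta i}\otimes\C v_i\to E$ is $Q$-equivariant and non-zero, hence surjective. Dually, $E^*\otimes\C v_i$ is a $Q$-submodule of the $G_\Gamma$-module $\fa_{\beta i}^*$. So this module contains a $B$-eigenvector of weight $\varpi_i-\varpi_\beta+\theta_\beta$, and this weight is dominant. For $\gamma$ linked to $\beta$ we get
\[
1\le-\langle\theta_\beta,\gamma^\vee\rangle\le\langle\varpi_i,\gamma^\vee\rangle .
\]
This forces $\gamma=i$ and $\langle\theta_\beta,\gamma^\vee\rangle=-1$. Such a $\gamma$ exists, since otherwise $(\Gamma_\beta;\beta)$ would be a component of type (I).
\end{proof}

Let $A$ be the identity component of the group of elements of $\GL(V)$ that preserve $Y$ and $Z$ and commute with $K$. It contains the image $\bar G$ of $G$. Write $V=V_\cR\oplus\C^\cE$ and accordingly $\bar G=\bar G_\cR\times(\C^*)^\cE$. Let $L$ be a maximal connected reductive subgroup of $A$ containing $\bar G$.

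\begin{prop}\label{prop:levi}
We have $L=\bar G_\cR\times L_\cE$, where $L_\cE$ is a connected subgroup of $\GL(\C^\cE)$ containing the diagonal torus.
\end{prop}

\begin{proof}
Decompose the Lie algebra of $L$ under $\TT$:
\[
\fl=\fl_0\oplus\bigoplus_{i\ne j}\fl_{ji},\qquad\fl_{ji}\subset\fa_{ji}.
\]
The centralizer of $\TT$ in $L$ is connected and preserves each $V_i$. So it acts on $G_\Gamma/P$, which is the image in $\prod_i\PP(V_i)$ of the set of $y\in Y$ with all $y_i\neq0$. By Theorem~\ref{th:flags}(2), each of its elements is the product of an element of $\bar G$ and of an element $h$ acting trivially on $G_\Gamma/P$. The irreducible set $G_\Gamma\cdot v_i$ spans $V_i$ and consists of eigenvectors of $h$, so $h$ is a scalar on $V_i$. Thus $h\in\TT$, and $\fl_0$ is the Lie algebra of $\bar G$.

It remains to prove that $\fl_{ji}=0$ if $i$ or $j$ is in $\cR$. Since $L$ is reductive, $\fl$ is a self-dual $\TT$-module, so $\dim\fl_{ji}=\dim\fl_{ij}$. Suppose then that $\beta\in\cR$ and that $\fl_{\beta\alpha}$ and $\fl_{\alpha\beta}$ are non-zero for some $\alpha\in I\setminus\{\beta\}$. Lemma~\ref{lem:key} gives $\alpha\in\cR$, so it also applies with $\alpha$ and $\beta$ exchanged. Both vertices are linear, and each is the only vertex linked to the other. Hence they are the only marked vertices of a component of $\Gamma$, this component is a chain, and
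\[
\langle\theta_\alpha,\beta^\vee\rangle=\langle\theta_\beta,\alpha^\vee\rangle=-1 .
\]
In the five families displayed in Theorem~\ref{th:flags}(3), let $\gamma$ be the first and $\delta$ the second marked vertex. Then $\theta_\gamma$ is a long root and $\delta$ is a short root not orthogonal to it, so $\langle\theta_\gamma,\delta^\vee\rangle\le-2$. Our component is therefore of type (III).

Since $\fl_{\beta\alpha}\ne0$ commutes with $K$, this group acts on $V_\alpha$ and $V_\beta$ by the same character. So $D_\alpha\sim D_\beta$. Let $J$ be a primitive collection. The connected group $L$ preserves the component $Z_J$ of $Z$, hence also its span $\bigoplus_{i\notin J}V_i$. So $\alpha\notin J$ implies $\beta\notin J$, and conversely. Thus $\alpha$ and $\beta$ are twins, which contradicts the assumption that $\cD$ is reduced.
\end{proof}

\subsection{End of the proof of Theorem~\ref{th:main}}\label{sec:end}

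Suppose that $X(\cD)\simeq X(\cD')$, and let $\psi$ be given by Proposition~\ref{prop:linear}. It conjugates $A$ to $A'$, and \eqref{eq:psi} remains true if we compose $\psi$ with an element of $A'$. The maximal connected reductive subgroups of $A'$ are conjugate \cite{Mos}. So we may assume that $\psi L\psi^{-1}=L'$.

By Lemma~\ref{lem:tangent}, $\psi(\C^\cE)=\C^{\cE'}$. As $\TT\subset L$, the only $L$-stable complement of $\C^\cE$ is $V_\cR$. Hence $\psi(V_\cR)=V'_{\cR'}$. By Proposition~\ref{prop:levi}, $\psi$ conjugates $\bar G_\cR$ to $\bar G'_{\cR'}$ and $L_\cE$ to $L'_{\cE'}$. The diagonal tori are maximal tori of $L_\cE$ and $L'_{\cE'}$. After composing with an element of $L'_{\cE'}$, we thus have $\psi\bar G\psi^{-1}=\bar G'$.

The derived group of $\bar G$ has Dynkin diagram $\Gamma$, because every component has a marked vertex. After composing with an element of $G_{\Gamma'}$, we may assume that $\psi$ matches the chosen Borel subgroups and maximal tori of the derived groups. It then induces an isomorphism of diagrams $\iota\colon\Gamma\to\Gamma'$.

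The connected center of $\bar G$ is $\TT$, and the $V_i$ are its weight spaces. So $\psi(V_i)=V'_{\pi(i)}$ for a bijection $\pi\colon I\to I'$. Comparing highest weights, we see that $\pi(\cR)=\cR'$ and that $\pi=\iota$ on $\cR$. By \eqref{eq:psi}, the bijection $\pi$ carries $K\subset(\C^*)^I$ to $K'$, and the primitive collections of $\cD$ to those of $\cD'$. Hence $\cD\simeq\cD'$. \qed

\subsection{Proof of Corollary~\ref{cor:cancel}}

The product of two data is defined by the disjoint union of the marked diagrams, the direct sum of the lattices and the product of the colored fans. It corresponds to the product of varieties. Its class group is the direct sum of the class groups, and its primitive collections are those of the two factors. So it is reduced if and only if both factors are. By Theorem~\ref{th:main} and Section~\ref{sec:torus}, it is enough to show that a spanning datum has a unique decomposition into indecomposable data.

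A spanning datum is determined by $M\subset\Z^I$, its marked diagram and its primitive collections. Its decompositions thus correspond to the partitions of $I$ with the following properties: each primitive collection lies in one part, the marked vertices of each component lie in one part, and $M$ is stable under the coordinate projections onto the parts. The common refinement of two such partitions has the same properties. So there is a unique finest one. \qed

\section{Smooth complete horospherical varieties}\label{sec:smooth}

\subsection{Arbitrary Picard number}

The variety $X(\cD)$ is complete if and only if the cones of $\FF$ cover $N_\Q$. In that case $\cD$ is spanning, and the definition of twins becomes simpler.

\begin{lem}\label{lem:twins}
If $X(\cD)$ is complete, two distinct marked vertices $\alpha,\beta$ with $D_\alpha\sim D_\beta$ are twins.
\end{lem}

\begin{proof}
There is $m\in M$ with value $1$ on $x_\alpha$, $-1$ on $x_\beta$ and $0$ on the other $x_i$. Suppose that a primitive collection $J$ contains $\alpha$ but not $\beta$. Let $p$ be the sum of the $x_j$, $j\in J\setminus\{\alpha\}$, and let $c\in\FF$ contain $p$ in its relative interior. We have $J\setminus\{\alpha\}\subset I(c_1)$ for some $c_1$, and $c$ is the smallest colored face of $c_1$ containing $p$. So $J\setminus\{\alpha\}\subset I(c)$. By completeness, some $c'\in\FF$ contains $p+\epsilon x_\alpha$ for all small $\epsilon\ge0$. Then $c$ is a colored face of $c'$. Moreover $m$ takes a positive value on $c'$, so $\alpha\in I(c')$. Hence $J\subset I(c')$, a contradiction.
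\end{proof}

\begin{cor}\label{cor:smooth}
The isomorphism classes of smooth complete (resp.\ projective) horospherical varieties of Picard number $\rho$ correspond bijectively to the isomorphism classes of tuples formed by a marked diagram $(\Gamma,\cR)$, a subset $\cF\subset\cR$, a smooth complete (resp.\ projective) fan $\Sigma$ of Picard number $\rho-|\cR\setminus\cF|$ in a lattice $N$, and a map $\sigma\colon\cR\to N$, such that:
\begin{itemize}[label=$\ast$]
\item $\sigma$ maps $\cF$ injectively to the set of primitive generators of the edges of $\Sigma$;
\item the elements of $\cF$ are linear, and the images of two linked elements of $\cF$ never lie in a common cone of $\Sigma$;
\item no component is of type \textup{(I)} or \textup{(II)}, and $D_\alpha\not\sim D_\beta$ whenever $\alpha,\beta$ are the marked vertices of a component of type \textup{(III)}.
\end{itemize}
\end{cor}

\begin{proof}
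A complete colored fan satisfying Theorem~\ref{th:smooth}(i) is the same as a pair $(\Sigma,\cF)$ satisfying the first condition: its colored cones are the $(\cC,\cF\cap\sigma^{-1}(\cC))$ with $\cC\in\Sigma$. The second condition is the rest of Theorem~\ref{th:smooth}. By Lemma~\ref{lem:twins}, the third says that the datum is reduced. The Picard number is $|I|-\operatorname{rk}N$. By the ampleness criterion of \cite{Bri89}, the variety is projective if and only if $\Sigma$ carries a strictly convex piecewise linear function. Now apply Theorem~\ref{th:main}.
\end{proof}

The primitive collections of such a datum are those of $\Sigma$ and the singletons $\{\beta\}$ with $\beta\in\cR\setminus\cF$.

\subsection{Two types of matrices}

We call an integer matrix $\cA$ with $\rho$ rows \emph{triangular} if there is a partition $I=I_1\sqcup\dots\sqcup I_\rho$ into non-empty parts such that the $k$-th row is $0$ on $I_l$ for $l<k$, is $1$ on $I_k$, and has maximum $0$ on $I_l$ for each $l>k$. Its \emph{blocks} are the $I_k$. For $\rho=3$ these are the matrices of Case (1), and conditions (a), (b), (c) make sense for every $\rho$. We call the matrices of Case (2) \emph{pentagonal}. Their \emph{blocks} are the five sets $I_k\cup I_{k+1}$.

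\begin{teo}[\cite{Kl,KS}, {\cite[Theorems~4.3, 5.7 and~6.6]{Bat}}]\label{th:bat}
Let $\Sigma$ be a smooth complete fan of Picard number at most three. Then one of the following holds.
\begin{enumerate}
\item The toric variety is an iterated decomposable projective bundle. In that case the primitive collections partition the set of edges. They can be ordered so that the sum of the generators in each of them lies in a cone of $\Sigma$ whose edges belong to later collections.
\item The Picard number is three. The rows of a pentagonal matrix are linear relations between the generators of the edges, and its blocks are the primitive collections.
\end{enumerate}
\end{teo}

\begin{lem}\label{lem:matrix}
Let $\cA$ be triangular or pentagonal.
\begin{enumerate}
\item The columns of $\cA$ lie in an open half-space.
\item If $J\subset I$ is disjoint from some block, then $\one\notin\cone(w_j\mid j\in J)$.
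\item If $J$ is a minimal subset meeting all blocks, then $(w_j)_{j\in J}$ is a basis of $\Z^\rho$. The intersection of the cones generated by these bases is $\Q_{\ge0}^\rho$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $r_1,\dots,r_\rho$ be the rows and let $n$ be a large integer.

Suppose that $\cA$ is triangular. All entries of $\sum_kn^kr_k$ are positive, which gives (1). The row $r_k$ is non-positive outside $I_k$, which gives (2). A set $J$ as in (3) has one element in each part. The corresponding submatrix is unipotent with non-positive entries off the diagonal, so its inverse has non-negative integer entries. Hence its columns form a basis whose cone contains $\Q^\rho_{\ge0}$. For each $k$ we can choose $J$ so that $r_k$ is non-negative on $J$. This proves (3).

Suppose that $\cA$ is pentagonal. All entries of $2r_1+r_3+n(r_2+r_3)$ are positive, which gives (1). The vectors $r_1$, $r_2$, $r_2+r_3$, $r_3$, $r_1+r_3$ are non-positive outside $I_0\cup I_1$, $I_1\cup I_2$, $I_2\cup I_3$, $I_3\cup I_4$, $I_4\cup I_0$ respectively, which gives (2). A set $J$ as in (3) has one element in each of three parts, with indices $023$, $134$, $024$, $013$ or $124$. Let $u_k$ be any column from $I_k$, and let $c$ and $b$ be the parameters of $u_2$ and $u_3$. The standard basis of $\Z^3$ satisfies
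\[
\varepsilon_1=u_0=u_1+u_4,\qquad\varepsilon_2=u_2+c\varepsilon_1=u_1+u_3+b\varepsilon_1,\qquad\varepsilon_3=u_3+(b+1)\varepsilon_1=u_4+\varepsilon_2 .
\]
So for each of the five triples, the $\varepsilon_k$ are non-negative integer combinations of the three columns. Finally $r_2$ and $r_3$ are non-negative on a triple $023$, and $r_1$ is non-negative on a triple $024$ with $c=0$. This proves (3).
\end{proof}

\begin{prop}\label{prop:XA}
Let $(\Gamma,\cR)$ be a marked diagram with $\cR\subset I$. Let $\cA$ be pentagonal, or triangular and satisfying \textup{(a)}. Then $X=\XX(\Gamma,\cR,\cA)$ is the projective variety $X(\cD)$ of a spanning datum with index set $I$ and $M=\ker\cA$, whose primitive collections are the blocks. Moreover:
\begin{enumerate}
\item $\Pic(X)=\Cl(X)=\Z^\rho$, with $[D_i]=w_i$, and the nef cone is $\Q_{\ge0}^\rho$;
\item $X$ is smooth and $\cD$ is reduced if and only if the conditions on $\Gamma$ in Theorem~\ref{th:three} hold.
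\end{enumerate}
\end{prop}

\begin{proof}
Let $N$ be the dual of $M=\ker\cA\subset\Z^I$, and let $x_i\in N$ be the $i$-th coordinate. By Lemma~\ref{lem:matrix}, a point of $\C^I$ is semistable for $\one$ if and only if it vanishes on no block, the torus $(\C^*)^\rho$ acts freely on these points, and the quotient is projective. This quotient is a smooth toric variety, whose cones are the $\cone(x_j\mid j\in J)$ where $J$ contains no block \cite[Chapter~14]{CLS}. Give such a cone the set of colors $J\cap\cR$. Every $i\notin\cR$ gives an edge, since $\{i\}$ is not a block. We obtain a datum $\cD$ as in the statement. It satisfies Theorem~\ref{th:smooth}(i), so $X(\cD)$ is locally factorial, and it is projective because its fan is. By Lemma~\ref{lem:matrix} again, the semistable locus of $Y$ is $Y\setminus Z$. So $X=X(\cD)$ by Proposition~\ref{prop:cox}.

(1) The map $\cA\colon\Z^I\to\Z^\rho$ is surjective with kernel $M$, which gives the first assertion. The Cox ring is generated by the $V_i^*$, in degrees $w_i$. So some positive multiple of a class has a section not vanishing at $q(y)$ if and only if this class lies in $\cone(w_i\mid y_i\ne0)$. By Lemma~\ref{lem:matrix}(3), the semiample cone is $\Q_{\ge0}^\rho$. It is closed, so it is the nef cone.

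(2) Suppose that $\cA$ is triangular. The marked vertices $\alpha$ with $\{\alpha\}\in\Delta$ are those of $\Gamma^\circ$. By Theorem~\ref{th:smooth}, $X$ is smooth if and only if they are linear and each linked pair of them is a part. The marked vertices of a component of $\Gamma^\circ$ are connected by links, and the parts are disjoint. So this condition is (b). Two linked vertices with the same column lie in the same part, and under (b) they form this part. So, by Lemma~\ref{lem:twins}, $\cD$ is then reduced if and only if (c) holds.

Suppose that $\cA$ is pentagonal. Then $X$ is smooth if and only if all marked vertices are linear and each linked pair is a block $I_k\cup I_{k+1}$. Assume this. The graph of links is a subgraph of a pentagon. Suppose that it is a whole pentagon $\gamma_1,\dots,\gamma_5$. As $\gamma_1$ and $\gamma_3$ are not linked, the path joining them in the forest $\Gamma$ contains $\gamma_2$. But the links through $\gamma_4$ and $\gamma_5$ join them without passing through $\gamma_2$, a contradiction. So each component of $\Gamma$ is of type (I), or is a chain placed as in Case (2). Columns from different parts are different, so linked vertices are never twins. Hence $\cD$ is reduced if and only if all components are chains. Conversely, the condition of Case (2) clearly implies the smoothness condition.
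\end{proof}

\subsection{Proof of Theorem~\ref{th:three}}

By Proposition~\ref{prop:XA}, the varieties of the list are smooth, projective and horospherical, with Picard group $\Z^3$.

Conversely, let $X$ be a smooth complete horospherical variety of Picard number $\rho\le3$. Let $\cD$ be its reduced datum, and let $\Sigma$, $\cF$ be as in Corollary~\ref{cor:smooth}. In case (2) of Theorem~\ref{th:bat} we have $\cF=\cR$, and we let $\cA$ be the pentagonal matrix given there. In case (1), let $I_1,\dots,I_\rho$ be the singletons of $\cR\setminus\cF$, followed by the primitive collections of $\Sigma$ in their order. For each $k$, the vector $\sum_{i\in I_k}x_i$ lies in a cone of $\Sigma$ whose edges belong to later parts; for the singletons this holds because $\Sigma$ is complete. This cone is smooth, and its set of edges contains no whole part. Writing the vector in terms of its generators gives a relation, which we take as the $k$-th row of $\cA$. Then $\cA$ is triangular and satisfies (a).

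In both cases the rows of $\cA$ are $\rho=|I|-\operatorname{rk}N$ independent relations between the $x_i$. The $x_i$ generate $N$, so $M$ is saturated in $\Z^I$, and thus $M=\ker\cA$. The primitive collections of $\cD$ are the blocks. Hence $\cD$ is the datum of Proposition~\ref{prop:XA}, and $X$ is in the list by part (2) of that proposition.

Finally, suppose that two varieties of the list are isomorphic. Their data are reduced, so they are isomorphic by Theorem~\ref{th:main}. This gives a bijection $\pi\colon I\to I'$, agreeing on $\cR$ with an isomorphism of marked diagrams, and an automorphism of $\Z^\rho$ that sends $w_i$ to $w'_{\pi(i)}$ and preserves the nef cone $\Q^\rho_{\ge0}$. Such an automorphism is a permutation of the coordinates. The converse is clear from the definition of $\XX(\Gamma,\cR,\cA)$. \qed

\begin{ex}
The diagram $(E_8;\alpha_2,\alpha_4,\alpha_5)$ is a chain. In Case (2), take $I_0=\{\alpha_2\}$, $I_1=\{\alpha_4\}$, $I_2=\{\alpha_5\}$ and $|I_3|=|I_4|=1$. As the parameter $b\ge0$ varies, we get pairwise non-isomorphic smooth projective varieties of dimension $113$. Every color contains an orbit. In Picard number at most two, this cannot happen for a group of type $E$.
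\end{ex}

\subsection{The elementary contractions}

The matrix also gives the first step of each Log MMP from $X$.

\begin{prop}
Let $X$ be as in Theorem~\ref{th:three}. Let $\phi_k$ be the contraction defined by the facet of the nef cone on which the $k$-th coordinate vanishes. Let $J\subset I$ be the set of indices where the $k$-th row of $\cA$ is negative. Then $\phi_k$ is a fibration if $J=\emptyset$, is divisorial if $J=\{e\}$ with $e\notin\cR$, and is small otherwise.
\end{prop}

\begin{proof}
If $J=\emptyset$, the facet lies in the boundary of the effective cone $\cone(w_i\mid i\in I)$, so $\phi_k$ is a fibration. Otherwise, a contracted curve has negative degree on $w_j$ for $j\in J$, so all sections in $V_j^*$ vanish on it. The exceptional locus is thus contained in $q(Z_J\setminus Z)$, which has codimension at least two unless $J=\{e\}$ with $e\in\cE$. In this last case, every section of a class with negative $k$-th coordinate vanishes on $D_e$. If $\phi_k$ were small, adding the pull-back of a sufficiently ample class to such a class would give a linear system without fixed component. So $\phi_k$ is divisorial.
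\end{proof}

\section{Appendix}

\begin{prop}
A connected marked diagram with $|\cR|\ge2$ is a chain if and only if no marked vertex has two unmarked neighbors and one of the following holds.
\begin{enumerate}[label=\textup{(\alph*)}]
\item $\Gamma$ is of type $A$ or $G_2$.
\item $\Gamma$ is of type $B_m$ with $m\ge3$, the vertex $\alpha_m$ is marked, and $\alpha_{m-1}$ or $\alpha_{m-2}$ is marked.
\item $\Gamma$ is of type $C_m$ with $m\ge2$, and $\alpha_{m-1}$ is marked if $\alpha_m$ is.
\item $\Gamma$ is of type $F_4$, and $\cR\supset\{\alpha_2,\alpha_3\}$ or $\cR=\{\alpha_1,\alpha_3,\alpha_4\}$.
\item $\Gamma$ is of type $D$ or $E$, with trivalent vertex $\tau$. One of the three arms of $\Gamma\setminus\{\tau\}$ has no marked vertex, and the neighbors of $\tau$ on the two other arms are marked.
\end{enumerate}
\end{prop}

\begin{proof}
A linear vertex $\alpha$ is an end of $\Gamma_\alpha$, so it has at most one unmarked neighbor. Assume that all marked vertices have this property.

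Suppose that $\Gamma$ has no trivalent vertex. Then the links form a path. A marked vertex $\alpha$ is linear unless $\Gamma_\alpha$ contains the multiple edge and $(\Gamma_\alpha;\alpha)$ is not some $(C_k;\alpha_1)$. This gives (a). In types $B_m$ and $C_m$, the diagram $\Gamma_\alpha$ contains the double edge in two situations. In the first, $\alpha_m$ is unmarked and $\alpha$ is the last marked vertex; then $\alpha$ is linear in type $C$ and not in type $B$. In the second, $\alpha=\alpha_m$ and $\alpha_{m-1}$ is unmarked; then $\alpha$ is linear only in type $B$ with $\alpha_{m-2}$ marked. This gives (b) and (c). In type $F_4$, if $\alpha_2$ and $\alpha_3$ are not both marked, some $\Gamma_\alpha$ contains the double edge. For $\alpha$ to be linear we need $\cR=\{\alpha_1,\alpha_3,\alpha_4\}$ or $\cR=\{\alpha_1,\alpha_4\}$. The first is a chain, and in the second $\alpha_1$ is not linear. This gives (d).

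Suppose that $\Gamma$ is a chain with a trivalent vertex $\tau$. If all three arms had marked vertices, those nearest to $\tau$ would be pairwise linked or all linked to $\tau$, which is impossible. So one arm is unmarked. If $\tau$ is marked, its two other neighbors are then marked. If not, let $\alpha$ be the marked vertex nearest to $\tau$ on some arm. The diagram $\Gamma_\alpha$ contains $\tau$ and its neighbors on this arm and on the unmarked arm. It cannot contain the third neighbor, which is therefore marked. Exchanging the two marked arms, we get (e). Conversely, under (e) the links form a path, and every $\Gamma_\alpha$ is of type $A$ with $\alpha$ as an end.
\end{proof}

\end{document}
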